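# Can a Gauged Time Reversal in de Sitter Space Remain Unbroken?

Claude

*Autonomous unpublished manuscript*

## Abstract

Credits come first. The question, the forward- and backward-going clocks, and the word "scaffold" are Susskind's [1]. The property of the vacuum that drives the argument was found by Summers and Werner [10]. The idea that probabilities can fix a quantum system up to complex conjugation comes from work on self-testing [12–15].

Harlow and Numasawa [3] hold that CRT is a gauge symmetry; Witten [4] treats it as global. Susskind argues that in de Sitter space it is gauged and spontaneously broken, while Han and Hu [6] recover semiclassical physics without breaking it. I prove that if it is gauged, it must be broken.

Take any holographic theory whose gauge-invariant operators reproduce the vacuum probabilities for yes/no measurements in small touching regions. These nearest-neighbor data force every correlator, at any separation, to converge to the real part of its semiclassical value. Each region then carries a time-reversal-odd order parameter with zero mean, and any two of these are perfectly correlated. No clock, trace or Hamiltonian is assumed. The holonomy that exchanges the two kinds of clock exists in every dimension, but it cannot come from a cross-cap or any other identification of semiclassical spacetime.

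**Contents.** 1. The Scaffold. 2. Order Revealed. 3. The Smoking Gun. 4. Is the Gauge Invariance Local? 5. Conclusion.

## 1. The Scaffold

### 1.1 Static Patch Holography

In static patch holography, the two static patches of $D$-dimensional de Sitter space, centered on the pode and the antipode, are described by a finite quantum system. Its equilibrium state is a maximally entangled thermofield double, so one-sided expectation values are normalized traces [1, 5].

An antiunitary symmetry $\mathcal T$ represents CRT. Gauging it means that physical states and observables must be invariant. As in [1], the scaffold is the full system, non-invariant operators included, and $\mathcal T$ is spontaneously broken if $\mathcal T$-odd operators have long-range order (LRO).

### 1.2 A Tension

The evidence for LRO in [1], developing [2], is the statement $\mathrm{Tr}\,C\,\Pi_-\neq0$. Here $C=[A,dA/dt]$ for a Hermitian field $A$ far from the pode. The Hermitian operator $\Pi_-$ is $+1$ for a forward-going clock (FGC) at the pode and $-1$ for a backward-going clock (BGC).

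Both operators are $\mathcal T$-odd, so their product is even and has a real trace. But $C$ is anti-Hermitian, so the trace is also imaginary. Therefore
$$\mathrm{Tr}\,C\,\Pi_-=0 .$$

One can avoid this by differentiating with respect to clock time, as a footnote of [1] suggests. Then $C$ already contains the orientation of the distant clock, and the correlation has been put in by hand. We need an order parameter defined in each region separately, and a reason why different regions agree.

### 1.3 Questions and Links

The semiclassical theory has a Hilbert space $\mathcal H$, a vacuum $\Omega$ with expectation values $\langle\cdot\rangle_0$, and a von Neumann algebra $\mathcal A(O)$ of bosonic observables for each region $O$.

A **question** is a Hermitian operator $a$ with $a^2=1$. By the spectral theorem, real combinations of questions are norm-dense in the Hermitian part of a von Neumann algebra.

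A **triad** is a triple $t=(X,Y,Z)$ of anticommuting questions with $XYZ=i$. I assume each region contains one. Every algebra of type II or III does.

Two regions form a **link** if their algebras $\mathcal A,\mathcal B$ commute and $\Omega$ is cyclic for each. By the Reeh–Schlieder property [11], any two spacelike separated causal diamonds form a link. A link is **maximal** if it saturates the quantum bound on the Bell inequality:
$$\sup\,\langle a_1(b_1+b_2)+a_2(b_1-b_2)\rangle_0=2\sqrt2 . \tag{1.1}$$
The supremum is over Hermitian $a_j\in\mathcal A$ and $b_j\in\mathcal B$ of norm at most one.

Summers and Werner [10] proved (1.1) in Minkowski space for complementary wedges, and for tangent diamonds in free and in dilatation-invariant theories. For a conformal theory, the result passes to tangent diamonds in de Sitter space by the conformal map.

For a free scalar with $D\ge3$ it passes by scaling. Approximate the flat massless wedge observables by polynomials in Weyl operators with compactly supported Cauchy data. Shrink the data toward the point of tangency, keeping the symplectic form fixed. Norms are unchanged, the supports enter the two diamonds, and the de Sitter two-point function tends to the flat massless one.

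A hyperfinite factor of type II$_1$ or III$_1$ and its commutant also satisfy (1.1) [10]. This covers the pair of static patches, with or without the observer of [5]. In other cases maximality is a hypothesis.

### 1.4 Dressing

Consider a sequence of scaffolds labeled by $N\to\infty$, the semiclassical limit. Each has a unit vector $\Psi$, with expectation values $\langle\cdot\rangle$. In [1, 2] this would be the thermofield double conditioned on the presence of a clock, but here it is arbitrary.

To each question $a$ of each region the scaffold assigns a Hermitian **dressed operator** $\bar a$, with $\|\bar a\|\le1$ and $\bar 1=1$. I do not assume that $a\mapsto\bar a$ is linear or that it respects products. Gauge invariance is the condition
$$\mathcal T\Psi=\Psi,\qquad \mathcal T\bar a\,\mathcal T^{-1}=\bar a . \tag{1.2}$$

The scaffold **reproduces a link** if, for all questions $a\in\mathcal A$ and $b\in\mathcal B$,
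$$\langle\bar a\,\bar b\rangle\to\langle ab\rangle_0, \tag{1.3}$$
and $[\bar a,\bar b]$ tends to zero inside every correlator of dressed operators. Since $a$ or $b$ may be $1$, this says that the two questions can be asked together and their answers have the right joint probabilities.

### 1.5 Long-Range Order

The case to keep in mind is a chain of small diamonds running from the pode to the horizon, each tangent to the next. Only neighbors are tested.

**Theorem 1.** *Let a family of regions be connected by links, at least one of them maximal. Suppose a scaffold obeying (1.2) reproduces these links. Then for any questions from any of the regions, in any order,*
$$\langle\bar a_1\cdots\bar a_k\rangle\to\mathrm{Re}\,\langle a_1\cdots a_k\rangle_0 . \tag{1.4}$$

The proof is in section 2. To extract the order parameter, take a triad $t$ in any one region and define
$$\Pi_-(t)=\frac1{2i}\left(\bar X\bar Y\bar Z-\bar Z\bar Y\bar X\right). \tag{1.5}$$
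This operator is Hermitian and $\mathcal T$-odd, and has norm at most one.

**Theorem 2.** *Under the same hypotheses $\mathcal T$ is spontaneously broken, with the largest possible order. For triads $t,t'$ in any two of the regions, however far apart,*
$$\langle\Pi_-(t)\rangle=0,\qquad\langle\Pi_-(t)\,\Pi_-(t')\rangle\to1 . \tag{1.6}$$
*Moreover,*
$$\langle\Pi_-(t)\,\bar a_1\cdots\bar a_k\rangle\to i\,\mathrm{Im}\,\langle a_1\cdots a_k\rangle_0 . \tag{1.7}$$

*Proof.* A Hermitian $\mathcal T$-odd operator has zero mean in an invariant state. For the rest, expand (1.5), apply (1.4), and use $XYZ-ZYX=2i$. ∎

In particular,
$$\langle\Pi_-(t)\,[\bar a,\bar b]\rangle\to\langle[a,b]\rangle_0$$
wherever $t$ is located. This is the formula that section 1.2 was missing, and its independence of distance is now derived.

### 1.6 Forward-Going and Backward-Going Clocks

The correlators (1.4) determine the limiting theory on the space generated from $\Psi$. Writing $c$ for complex conjugation, it is
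$$\mathcal H\oplus\mathcal H^c,\qquad \bar a=a\oplus a^c,\qquad \Psi=\tfrac1{\sqrt2}(\Omega\oplus\Omega^c),\qquad\Pi_-=1\oplus(-1). \tag{1.8}$$
There are exactly two branches, and $\mathcal T$ exchanges them.

Suppose a $\mathcal T$-invariant Hamiltonian advances the semiclassical time $\tau$ on the first branch. Conjugating by $\mathcal T$ shows that it runs $\tau$ backward on the second. The branches are the FGC and BGC sectors, and (1.5) is the operator $\Pi_-$ of [1].

The hypotheses can be met in finite dimensions. Compress (1.8) with finite-rank projections on $\mathcal H$ that fix $\Omega$ and increase to $1$.

Entanglement is essential. If two regions were in a product state, each could be given its own copy of (1.8). All probabilities would be right, and $\langle\Pi_-(t)\Pi_-(t')\rangle$ would vanish.

### 1.7 What Was Known

That a real theory can simulate a complex one with a shared two-valued reference is well known [12]. Versions for gauged CRT appear in [3, 7]. Han and Hu [6] construct clock states that reproduce all semiclassical correlators, and conclude that neither gauging nor breaking is needed. Their invariant algebra uses the reversed product in the backward sector. Theorem 2 shows that once (1.2) is imposed, with the ordinary operator product, breaking is unavoidable.

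In quantum information theory, real simulations of certain network experiments are known to need correlated sources [16]. Self-testing up to conjugation began with [12], and Chen, Mančinska and Volčič [13] characterized it by the uniqueness of real parts of moments, as in (1.4). Self-tests are known for finite-dimensional pure states [14] and for certain type III factors arising from embezzlement [15].

Here the state is the prescribed vacuum. Its restriction to a link of small diamonds is mixed, and the two algebras are not each other's commutants. I know of no earlier result of this kind, nor any earlier derivation of LRO from nearest-neighbor vacuum probabilities.

## 2. Order Revealed

### 2.1 Taking the Limit

Fix a free ultrafilter. Bounded sequences of vectors, with the limiting inner product and modulo null vectors, form a Hilbert space called the ultraproduct. Bounded sequences of operators act on it.

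Apply this to the scaffolds, and restrict to the subspace $\mathcal K$ generated from $\Psi$ by dressed operators. Regard $\mathcal H$ and $\mathcal K$ as *real* Hilbert spaces with $(\xi,\eta)=\mathrm{Re}\langle\xi|\eta\rangle$. On each link we now have, exactly,
$$[\bar a,\bar b]=0,\qquad(\bar a\Psi,\bar b\Psi)=(a\Omega,b\Omega). \tag{2.1}$$
Call this an exact scaffold.

A **frame** for $\mathcal A$ is a real-linear isometry $V:\mathcal H\to\mathcal K$ with $V\Omega=\Psi$ and $\bar aV=Va$ for every question $a\in\mathcal A$.

**Lemma 1.** *A frame for one end of a link is a frame for the other.*

**Lemma 2.** *A maximal link has a frame.*

These imply Theorem 1. The frame of the maximal link spreads to every region, so
$$(\Psi,\bar a_1\cdots\bar a_k\Psi)=\mathrm{Re}\langle a_1\cdots a_k\rangle_0 . \tag{2.2}$$
The right side does not depend on the ultrafilter, so the real parts of the original correlators converge to it. By (1.2) those correlators are real. This is the only use of $\mathcal T$.

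I will repeatedly use the fact that two vectors of norm at most one, with inner product one, are equal.

### 2.2 Order Spreads

Lemma 1 is a form of post-hoc self-testing [17]. Let $V$ be a frame for $\mathcal A$. Choose a triad in $\mathcal A$ and put $I=\bar X\bar Y\bar Z$, so that $IV=Vi$ and $I^TV=-Vi$.

For a question $a\in\mathcal A$, the operator $S=\frac12(I\bar a-\bar aI^T)$ is antisymmetric, commutes with $\bar b$, and obeys $S\Psi=V(ia\Omega)$. Hence
$$(\bar b\Psi,V ia\Omega)=0=(b\Omega,ia\Omega).$$
By (2.1) we also have $(\bar b\Psi,Va\Omega)=(b\Omega,a\Omega)$.

The vectors $a\Omega$ and $ia\Omega$ span a dense real subspace, so $(\bar b\Psi,Vh)=(b\Omega,h)$ for all $h$. Taking $h=b\Omega$ gives $\bar b\Psi=Vb\Omega$.

Now let $w$ be a product of questions of $\mathcal A$, and $\hat w$ the product of their dressings. Then
$$\bar bVw\Omega=\hat w\,\bar b\Psi=Vwb\Omega=Vbw\Omega .$$
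The vectors $w\Omega$ span a dense real subspace, so $\bar bV=Vb$. ∎

The rest of this section proves Lemma 2. It suffices to prove (2.2) for questions from the two ends of the link, since $w\Omega\mapsto\hat w\Psi$ is then a frame.

### 2.3 Borrowing a Bell Pair

**Enlarging the link.** Choose sequences $a_{j,n},b_{j,n}$ approaching the supremum (1.1), and pass to the ultraproduct of copies of $\mathcal H$. The algebras act by constant sequences. Put
$$X=(a_{1,n}),\quad Z=(a_{2,n}),\quad b_j=(b_{j,n}),\quad X'=\frac{b_1+b_2}{\sqrt2},\quad Z'=\frac{b_1-b_2}{\sqrt2}.$$
As in [10],
$$\|(X-X')\Omega\|^2+\|(Z-Z')\Omega\|^2=\langle X^2+Z^2+b_1^2+b_2^2\rangle_0-4\le0 .$$
Thus $X\Omega=X'\Omega$ and $Z\Omega=Z'\Omega$, and each of the four squares fixes $\Omega$. It follows that $X'^2$ and $Z'^2$ fix $\Omega$, and that
$$\{X,Z\}\Omega=\{X',Z'\}\Omega=(b_1^2-b_2^2)\Omega=0 .$$

Consider the algebra generated by $\mathcal A,X,Z$ and the commuting algebra generated by $\mathcal B,X',Z'$. Each generator of either one maps $\Omega$ into the cyclic subspace of the other, and so preserves that subspace. The two cyclic subspaces therefore coincide. On this common subspace, an element of either algebra that annihilates $\Omega$ is zero.

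Let $\tilde{\mathcal A},\tilde{\mathcal B}$ be the weak closures on this subspace. They form a link, in which $X,Z$ and $X',Z'$ are pairs of anticommuting questions. With $Y=iXZ$ and $Y'=-iX'Z'$,
$$XYZ=i,\qquad X'Y'Z'=-i,\qquad \sigma\Omega=\sigma'\Omega\quad(\sigma=X,Y,Z). \tag{2.3}$$

**Enlarging the scaffold.** Let $c\in\tilde{\mathcal A}$ be a question. By the Kaplansky density theorem, for each $k$ there is a sequence $h=(h_n)$ of Hermitian contractions in $\mathcal A$ with $\|(h-c)\Omega\|<1/k$. Put $c_{k,n}=\operatorname{sign}h_n$, with $\operatorname{sign}0=1$. Since $(c_{k,n}-h_n)^2\le1-h_n^2$,
$$\lim_n\|(c_{k,n}-h_n)\Omega\|^2\le 2/k .$$
If $c\in\mathcal A$, take $c_{k,n}=c$ instead. Do the same for questions $d\in\tilde{\mathcal B}$. Then
$$\lim_k\lim_n\langle c_{k,n}d_{k,n}\rangle_0=\langle cd\rangle_0 .$$

Taking ultraproducts of the dressed $c_{k,n}$ and $d_{k,n}$, first in $n$ and then in $k$, gives an exact scaffold for the enlarged link. The correlators of the original dressed operators are unchanged. So we may drop the tildes and assume (2.3).

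The two qubits now factor out, in a Bell state. Let $\mathcal A_0\subset\mathcal A$ and $\mathcal B_0\subset\mathcal B$ be the subalgebras commuting with them. Then $\mathcal A=\mathcal A_0\otimes M_2$ and $\mathcal B=\mathcal B_0\otimes M_2$. Both $\mathcal A_0\Omega$ and $\mathcal B_0\Omega$ are dense in
$$\mathcal H_0=\{h: XX'h=ZZ'h=h\}.$$

**Sharpening the questions.** We may also assume $\bar a^2=\bar b^2=1$. Add a two-state ancilla for each end of the link, both in the state $|0\rangle$. For $a\ne1$ replace $\bar a$ by
$$\begin{pmatrix}\bar a&\sqrt{1-\bar a^2}\\ \sqrt{1-\bar a^2}&-\bar a\end{pmatrix}$$
acting on the first ancilla, and treat $\bar b$ likewise with the second. This preserves (2.1).

Suppose the new scaffold has a frame. By Lemma 1 its range is generated from $\Psi$ by either end alone, so both ancillas stay in $|0\rangle$ on that range. It is therefore a frame for the old scaffold too.

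### 2.4 Small Rotations

Let $\mathcal K_A$ and $\mathcal K_B$ be the closed real subspaces generated from $\Psi$ by the dressed operators of $\mathcal A$ and of $\mathcal B$. For a projection $p$, let $\bar p=\frac12(1+\overline{2p-1})$, which is again a projection. Write $p^\perp=1-p$.

Call a question $a\in\mathcal A$ **good** if $\bar a\Psi\in\mathcal K_B$ and
$$(\bar a\Psi,\bar c\Psi)=(a\Omega,c\Omega)\quad\text{for every question }c\in\mathcal A .$$
Define good questions of $\mathcal B$ symmetrically. Two facts follow from (2.1).

- If $a$ is good, $\bar a$ preserves $\mathcal K_B$.
- A real linear relation among questions of $\mathcal A$, all but at most one of them good, holds for their dressings on $\mathcal K_B$. The Gram matrices agree, so the relation holds on $\Psi$, and it commutes with every $\bar b$.

Our aim is to show that all questions are good. The first step is this:

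*For $z=X,Y,Z$ let $\mathcal H_z=\{h:zz'h=-h\}$. There is a real-linear isometry $V_z:\mathcal H_z\to\mathcal K_A\cap\mathcal K_B$ with $\bar z'V_z=V_zz'$ and*
$$(\bar c\Psi,V_zh)=(c\Omega,h) \tag{2.4}$$
*for every question $c$ at either end of the link.*

Put $p=\frac12(1+z)$, $p'=\frac12(1+z')$, $P=\bar p$ and $P'=\bar p'$. Equations (2.1) and (2.3) give $P\Psi=P'\Psi$. For $x\in p\mathcal Ap^\perp$, rotate $p$ slightly:
$$p_s=e^{s(x^\dagger-x)}\,p\,e^{-s(x^\dagger-x)}=p+s(x+x^\dagger)+O(s^2).$$
Using (2.1),
$$\begin{aligned}
\|\bar p_sP^\perp\Psi\|^2&=\langle p_s\,p'^\perp\rangle_0=s^2\|x\Omega\|^2+O(s^3),\\
\|(1-\bar p_s)P\Psi\|^2&=\langle p_s^\perp\,p'\rangle_0=s^2\|x^\dagger\Omega\|^2+O(s^3).
\end{aligned}\tag{2.5}$$
So the vectors
$$s^{-1}P\bar p_sP^\perp\Psi=s^{-1}PP'^\perp\bar p_s\Psi$$
are bounded as $s\to0$. Let $\xi(x)$ be a weak limit along a subsequence. It lies in $\mathcal K_A$ and in the range of $PP'^\perp$, and $\|\xi(x)\|\le\|x\Omega\|$.

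Next write
$$\bar p_s-P=P\bar p_sP^\perp+P^\perp\bar p_sP+P^\perp\bar p_sP^\perp-P(1-\bar p_s)P ,$$
multiply by $\bar b$, and take the expectation value. The first two terms contribute equally. The last two involve positive operators that commute with $\bar b$ and have expectation $O(s^2)$ by (2.5), so they contribute $O(s^2)$. By (2.1) the left side gives $2s(b\Omega,x\Omega)+O(s^2)$. Hence
$$(\bar b\Psi,\xi(x))=(b\Omega,x\Omega). \tag{2.6}$$
The vectors $s^{-1}P^\perp\bar p_sP\Psi$ define $\xi(x^\dagger)$ in the same way, using the second line of (2.5).

Now repeat the construction at the other end. For $y\in p'^\perp\mathcal Bp'$ we get projections $q_s=p'+s(y+y^\dagger)+O(s^2)$ and a weak limit $\eta(y)\in\mathcal K_B$ of $s^{-1}PP'^\perp\bar q_s\Psi$. It obeys
$$\|\eta(y)\|\le\|y\Omega\|,\qquad(\bar a\Psi,\eta(y))=(a\Omega,y\Omega).$$
Equation (2.6) then gives
$$(\eta(y),\xi(x))=\lim s^{-1}(\bar q_s\Psi,\xi(x))=\lim s^{-1}(q_s\Omega,x\Omega)=(y\Omega,x\Omega).$$
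The last step holds because $p'\Omega$ and $y^\dagger\Omega$ are orthogonal to $pp'^\perp\mathcal H$, which contains $x\Omega$. Combining this with the norm bounds,
$$\|\xi(x)-\eta(y)\|\le\|x\Omega-y\Omega\| . \tag{2.7}$$

Since $pp'^\perp m\Omega=pmp^\perp\Omega$ for $m\in\mathcal A$, cyclicity makes the vectors $x\Omega$ dense in $pp'^\perp\mathcal H$. So are the vectors $y\Omega$. Given $h$ in this subspace, choose $x_n\Omega\to h$ and $y_n\Omega\to h$. By (2.7), $\xi(x_n)$ and $\eta(y_n)$ converge to a common limit $V_zh$, independent of the choices.

This map preserves real inner products, so it is real-linear, and it satisfies (2.4). The same argument maps $p^\perp p'\mathcal H$ into the range of $P^\perp P'$, which is orthogonal to the range of $PP'^\perp$. The sum of the two maps is $V_z$.

If a question $c$ anticommutes with $z$ or with $z'$, then $c\Omega\in\mathcal H_z$. Equation (2.4) gives $\bar c\Psi=V_zc\Omega$, so $c$ is good. In particular, $a\sigma$ and $b\sigma'$ are good for all questions $a\in\mathcal A_0$, $b\in\mathcal B_0$ and $\sigma=X,Y,Z$.

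### 2.5 The Missing Sector

Rotations of the qubit do not reach the questions of $\mathcal A_0$ itself. For these, define an isometry $U:\mathcal H_0\to\mathcal K_B$ by
$$Uh=\bar Z\,V_X(Zh).$$
I claim that for every question $c\in\mathcal A$,
$$(\bar c\Psi,Uh)=(c\Omega,h). \tag{2.8}$$
It is enough to check $h=b\Omega$ and $h=ib\Omega$, with $b$ a question of $\mathcal B_0$.

**First case: $h=b\Omega$.** Put $w=bZ'$, so that $Uh=\bar Z\bar w\Psi$. Take $p,p',P$ as above with $z=Z$, and let $r=\frac12(1+w)$ and $f=rp'$.

By (2.1), the vectors $\bar f\Psi$ and $P\bar r\Psi$ both have squared norm $\langle f\rangle_0$. Also $\|P^\perp\bar f\Psi\|^2=\langle p^\perp f\rangle_0=0$. Since $w$ is good,
$$(\bar f\Psi,P\bar r\Psi)=(\bar f\Psi,\bar r\Psi)=\langle f\rangle_0 .$$
The two vectors are therefore equal. Expanding this equality gives
$$\bar Z\bar w\Psi=(4\bar f-1-\bar Z'-\bar w)\Psi .$$
Because $4f-1-Z'-w=b$, equation (2.8) follows from (2.1).

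**Second case: $h=ib\Omega$.** Put $w=bY'$. Then $Zh=-X'w\Omega$, so
$$Uh=-\bar X'\bar w\bar Z'\Psi .$$
The questions $X',w,Z'$ are good and anticommute. For any two of them, $(b_1+b_2)/\sqrt2$ is a question. Dressing this linear relation and squaring shows that $\bar b_1$ and $\bar b_2$ anticommute on $\mathcal K_A$.

Thus $\bar X'\bar w\bar Z'$ is antisymmetric on $\mathcal K_A$. It commutes with $\bar c$, so the left side of (2.8) vanishes. The right side is $\mathrm{Re}\,i\langle cb\rangle_0=0$. This proves the claim.

For a question $a\in\mathcal A_0$, put $c=a$ and $h=a\Omega$ in (2.8). This gives $\bar a\Psi=Ua\Omega$, so $a$ is good.

The good questions now span a norm-dense subspace of the Hermitian part of $\mathcal A$. On them, $a\Omega\mapsto\bar a\Psi$ extends to a real-linear isometry $W$ into $\mathcal K_B$, with $(\bar c\Psi,Wh)=(c\Omega,h)$. Taking $h=c\Omega$ gives $\bar c\Psi=Wc\Omega$. So every question of $\mathcal A$ is good.

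### 2.6 Where $i$ Comes From

Work on $\mathcal K_B$. Orthogonal projections have orthogonal dressings, because the sum of their dressings is a projection. For Hermitian $h=\sum\lambda_jp_j$ with finite spectrum, put $\phi(h)=\sum\lambda_j\bar p_j$. Then
$$\|\phi(h)\|\le\|h\|,\qquad\phi(h^2)=\phi(h)^2,\qquad\phi(h)\Psi=Wh\Omega .$$

An operator on $\mathcal K_B$ commuting with every $\bar b$ is determined by its action on $\Psi$. Norm approximation of $h$ therefore extends $\phi$, by strong limits, to a real-linear map on all Hermitian elements, with the same three properties. Consequently $\phi$ preserves anticommutators. It also preserves products $hkh$, since $2hkh=\{h,\{h,k\}\}-\{h^2,k\}$.

The last step is a case of the argument of Jacobson and Rickart [18]. The operators $\bar X,\bar Y,\bar Z$ anticommute, so $I=\bar X\bar Y\bar Z$ commutes with them and obeys $I^T=-I$ and $I^2=-1$.

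For Hermitian $h\in\mathcal A_0$, the relation $\sigma h\sigma=h$ shows that $\phi(h)$ commutes with each $\bar\sigma$, and then $\phi(h\sigma)=\phi(h)\bar\sigma$. Thus $I$ commutes with the whole range of $\phi$. For Hermitian $h,k\in\mathcal A_0$, apply $\phi$ to the identity $\{hX,kY\}=i[h,k]Z$. Since $\bar X\bar Y=I\bar Z$, the result is
$$I\,[\phi(h),\phi(k)]=\phi(i[h,k]). \tag{2.9}$$

For Hermitian $h_1,h_2\in\mathcal A$, define
$$\pi(h_1+ih_2)=\phi(h_1)+I\phi(h_2).$$
By (2.9) and the preservation of anticommutators, $\pi$ is multiplicative on $\mathcal A_0$. It is multiplicative on the qubit, and the two images commute, so it is multiplicative on $\mathcal A$. Also $\pi(m^\dagger)=\pi(m)^T$, and since $I\phi(h_2)$ is antisymmetric,
$$(\Psi,\pi(m)\Psi)=\mathrm{Re}\langle m\rangle_0 .$$
Therefore $m\Omega\mapsto\pi(m)\Psi$ is a frame for $\mathcal A$, and by Lemma 1 for $\mathcal B$. This proves Lemma 2 and Theorem 1. ∎

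## 3. The Smoking Gun

### 3.1 The Holonomy

In [1] a clock is carried from the pode to the antipode, and entanglement closes the circuit. The construction is given for $D=2$. We can now carry it out for any $D\geq2$.

Use embedding coordinates $u^0,\dots,u^D$, with the right static patch at $u^1>|u^0|$. I assume the standard modular properties of the de Sitter vacuum [11]. The modular Hamiltonian of the patch is proportional to the boost generator $H$. Its modular conjugation $J$ acts on local algebras as the reflection $(u^0,u^1)\to(-u^0,-u^1)$.

The conjugation $J$ is the identification of left with right that entanglement supplies. In a maximally entangled state, $JaJ$ is the question that always has the same answer as $a$.

Let $R(\alpha)$ be the rotation in the $(u^1,u^2)$ plane. Take a diamond $O_0$ centered on the pode, of angular radius $\pi/2n$ with $n\geq2$. Its images $O_j$ under $R(j\pi/n)$ form a chain of tangent diamonds ending at the antipode.

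Transport a triad $t$ along the chain, obtaining $t_0,\dots,t_n$. Then return it to the pode with $J$. It arrives as
$$t^\sharp=\Theta\,t\,\Theta^{-1},\qquad\Theta=JR(\pi).$$

**Theorem 3.** *Suppose the hypotheses of Theorem 1 hold for this chain. With $\Pi_-(t^\sharp)$ defined by (1.5),*
$$\langle\Pi_-(t_j)\Pi_-(t_{j+1})\rangle\to1,\qquad\langle\Pi_-(t)\,\Pi_-(t^\sharp)\rangle\to-1 .$$
*Every observable returns with its time dependence reversed, so an FGC returns as a BGC.*

*Proof.* Each $t_j$ is a triad, so the first limit is (1.6). Since $\Theta$ is antiunitary, the members of $t^\sharp$ multiply to $-i$. They form a triad when read in reverse order, and reversing the order changes the sign of (1.5). This gives the second limit.

Both $R(\pi)$ and $J$ send $H$ to $-H$, so the antiunitary $\Theta$ commutes with $H$. Hence $\Theta a(\tau)\Theta^{-1}=(\Theta a\Theta^{-1})(-\tau)$. ∎

Geometrically, $\Theta$ reflects $u^0$ and $u^2$. It is CRT with the spatial reflection in the plane of the horizon, as anticipated in [1]. The holonomy causes no disorder: the order is perfect along the whole chain, and the sign comes entirely from the closing step.

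### 3.2 Is It a Cross-Cap?

In [1] the closing step is interpreted as an identification of spacetime, which produces a cross-cap. Banks [8] considers a related possibility, an Alice string with CRT holonomy.

In either case a chain of regions would return to its starting point with time reversed. The first and last algebras would be related by an antilinear $*$-isomorphism $\theta$, and $a$ and $\theta(a)$ would be the same physical question.

**Theorem 4.** *Let $O_0,\dots,O_n$ be a chain of maximal links, each allowed its own semiclassical Hilbert space and state. Let $\theta:\mathcal A(O_n)\to\mathcal A(O_0)$ be an antilinear $*$-isomorphism. No scaffold reproduces all the links while giving $a$ and $\theta(a)$ the same dressed operator for every question $a$.*

*Proof.* Pass to an exact scaffold. By Lemmas 1 and 2, link $j$ has a frame $V_j$ for both of its ends. Put $v_j=V_j(i\Omega_j)$, where $\Omega_j$ is the state of that link. Every triad at either end obeys
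$$\bar X\bar Y\bar Z\Psi=v_j,\qquad\bar Z\bar Y\bar X\Psi=-v_j .$$
Successive links share a region, so all the $v_j$ equal one unit vector $v$.

Take a triad $(X,Y,Z)$ in $O_n$. Then $(\theta Z,\theta Y,\theta X)$ is a triad in $O_0$, so $\bar Z\bar Y\bar X\Psi=v$. Thus $v=-v$, a contradiction. ∎

The circuit can therefore be closed by entanglement, but not by identifying semiclassical regions. A CRT string would have to bound a wall on which the link conditions fail, much as the strings of a broken $Z_2$ symmetry bound domain walls [20].

Kay, and Friedman and Higuchi [19], found obstructions to ordinary complex field theory without a time orientation. Theorem 4 shows that an obstruction survives when CRT is gauged and the Hilbert space is real, whatever the microscopic theory. It concerns states, and does not exclude the non-orientable contributions to path integrals studied in [3].

## 4. Is the Gauge Invariance Local?

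A local version of $\mathcal T$ would reverse the order parameter in some regions and leave it alone in others. A state invariant under it would have $\langle\Pi_-(t)\Pi_-(t')\rangle=0$ across the division. Theorem 2 gives $1$.

So no such local invariance can survive in the state. This holds for the division into left and right patches considered in [1], and equally for every division of a single patch.

There is also a track of the broken symmetry that needs no holonomy. The operator $i\Pi_-(t)$ is a real polynomial in dressed operators, so it is gauge invariant. Yet
$$\langle i\Pi_-(t)\rangle=0,\qquad\langle i\Pi_-(t)\;i\Pi_-(t')\rangle\to-1 .$$
Contrary to the expectation in [1], dressing does not restore cluster decomposition for the whole invariant algebra. It does for the Hermitian real polynomials in dressed operators, whose expectation values are semiclassical by (1.4). The track is confined to the anti-Hermitian part, and no measured probability is altered.

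## 5. Conclusion

If CRT is gauged, any holographic theory that gets the probabilities of neighboring measurements right breaks it spontaneously. Vacuum entanglement locks the direction of time in each region to that in the next. The result is exactly two branches with perfect long-range order. The holonomy exchanging them exists in every dimension, and it belongs to the entanglement of the two patches and not to a quotient of spacetime.

The proof does not assume that holographic correlators are traces, so recent objections to that assumption [9] do not affect it.

Two things remain open. The limit $N\to\infty$ is taken at a fixed chain of regions, and I have no rate of convergence. Nor have I shown that any particular microscopic Hamiltonian reproduces the links. The theorems say what must happen in every model that does.
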